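\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\def\dd{{\mathrm{d}}}
\def\B{\mathcal{B}}

\begin{document}

\begin{center}
{\large\bf A sharp criterion for the species scale-driven breakdown\\ of effective field theory in string cosmology}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine when a falling species scale $\Lambda_s$ overtakes the momenta of cosmological perturbations, taking into account their backreaction as radiation. Neglecting backreaction, Bedroya, Lee and Steinhardt found that spatially flat string cosmologies obey $\Lambda_s\sim a^{-\alpha}$ with $\alpha\geq1$, so that effective field theory (EFT) almost always breaks down. We show that any nonzero amount of radiation changes the exponent to $\alpha=\min\{\gamma,d/k\}$, where $\gamma$ is the limit of $\frac{d-2}{2}\frac{\nabla V}{V}\cdot\frac{\nabla\Lambda_s}{\Lambda_s}$ and $V\sim\Lambda_s^k$ along the trajectory. The derivation applies to any number of fields when $\ln\Lambda_s$ is linear on field space, and assumes neither an exponential potential nor an attractor. For $\gamma>1$, the breakdown persists to future infinity if and only if $k<d$. When $V/\Lambda_s^d$ does not grow toward weak coupling, we bound the growth of momenta in species units at all times, with the optimal power of the initial radiation fraction. We also derive the corrected bound on the duration of quasi-de Sitter expansion, and show that this EFT condition can never push it below twice the Trans-Planckian Censorship bound. {\it In particular, a weakly coupled string at future infinity does not imply a breakdown of EFT. With the other moduli fixed, the breakdown persists only if the potential is generated at disk order.}
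\end{abstract}

\tableofcontents

\section{Introduction}

An effective field theory (EFT) of gravity is useful only if the states that we prepare within it stay within it. If the cutoff is fixed, cosmic expansion helps, because momenta redshift. In string theory, however, the cutoff is the species scale $\Lambda_s$ \cite{Dvali,HVWW1}, which goes to zero as the scalar fields run to infinite distance. A redshifting mode can then be overtaken by the cutoff. Bedroya, Lee and Steinhardt \cite{BLS} identified this effect and observed that a mode which is Hubble-sized at time $t_i$ stays below the cutoff only if
\begin{align}\label{ME}
\B(t)\equiv\frac{a_i\Lambda_{s,i}}{a(t)\Lambda_s(t)}\ll\frac{\Lambda_{s,i}}{H_i}\,.
\end{align}
We call $\B$ the blueshift, since it is the factor by which every momentum grows in species units.

The main result of \cite{BLS} is that flat FRW solutions in the string landscape have $\Lambda_s\sim a^{-\alpha}$ with $\alpha\geq1$, where equality occurs only in two families of decompactification limits. Its authors concluded that every other flat solution suffers a breakdown of EFT once it is perturbed, including every solution that ends at weak string coupling. They singled out negative spatial curvature as the only robust cure, and from this they obtained a bound on the duration of accelerated expansion.

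That analysis follows the perturbation on the unperturbed background. But sub-horizon perturbations gravitate like radiation, and on a steep potential they dilute more slowly than the background. They are known to end kination and to guide the field to a tracker solution \cite{ConlonRevello,Apers,Eroncel,Mosny}. The limits of small amplitude and late time therefore do not commute. In this work, we find what becomes of \eqref{ME} when the amplitude is small but fixed.

In Section \ref{sec:4}, we show that in $d$ spacetime dimensions
\begin{align}\label{main}
\alpha=\min\left\{\gamma_\infty,\frac dk\right\},\qquad
\gamma_\infty=\lim_{t\to\infty}\frac{d-2}{2}\frac{\nabla V}{V}\cdot\frac{\nabla\Lambda_s}{\Lambda_s}\,,\qquad
k=\lim_{t\to\infty}\frac{\ln V}{\ln\Lambda_s}\,.
\end{align}
The first entry is the exponent of the potential-driven solutions in \cite{BLS}. The second is due to backreaction, and it can be smaller than one. For $\gamma_\infty>1$, the fate of the EFT is decided by whether the potential is large or small compared to $\Lambda_s^d$. When only the dilaton or a single radion runs away, the breakdown persists in exactly two situations:
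\begin{itemize}
\item A string limit in which the leading potential is generated at disk order.
\item A decompactification of $n\geq3$ dimensions with $V\sim m_{\rm KK}^\ell$ and $2<\ell<\frac{nd}{d+n-2}$.
\end{itemize}

A late-time exponent does not exclude a violation of \eqref{ME} at intermediate times. In Section \ref{sec:5}, we therefore bound $\B$ at all times. In a string limit with a potential that falls at least as fast as the one-loop term, we find
\begin{align}\label{main2}
\B(t)\leq C\,\Omega_{r,i}^{-1/(1+\sqrt{d-1})}\,,
\end{align}
where $\Omega_{r,i}$ is the initial energy fraction in perturbations and $C$ depends only on $d$. The exponent is optimal. In Section \ref{sec:6}, we use these estimates to find when \eqref{ME} limits the duration of accelerated expansion. We also show that it can never impose a limit below $2\ln(\Lambda_s/H)$ e-folds, which is twice the bound of the Trans-Planckian Censorship Conjecture (TCC) \cite{TCC} with cutoff $\Lambda_s$.

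Several of our ingredients come from earlier work. Radiation trackers on a single exponential go back to \cite{Wetterich,CLW,FJ}, and Mosny, Conlon and Copeland \cite{Mosny} showed that the field's own perturbations can supply the radiation. Solutions in which a mass scale $M$ falls as $1/a$ while $V\sim M^d$ appear in thermal string cosmology \cite{Kounnas}. The same threshold, with $M$ the mass of a populated tower, appears in the recent work of Rajaguru and Tonioni \cite{Stasis}. Etheredge, L\"ust and Rudelius \cite{ELR} classified asymptotic potentials and established the weaker requirement $H\lesssim\Lambda_s$. Our use of differential inequalities is in the spirit of \cite{STT1,STT2}, and the monotonic functions of Section \ref{sec:5} are of a type familiar from dilaton gravity \cite{TV} and Bianchi cosmology \cite{HU}. What we add is the criterion \eqref{main} for general potentials and initial data, the optimal all-time bound, and their consequences for accelerated expansion.

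\section{A Toolbox for Backreacted FRW Solutions}\label{sec:2}

In this section, we collect our assumptions and the equations of motion. We work in reduced Planck units in $d\geq3$ dimensions, with Lagrangian $\frac12R-\frac12G_{IJ}\partial\phi^I\cdot\partial\phi^J-V$ and $V\geq0$. The symbol $\nabla$ refers to the field space metric $G_{IJ}$. As in \cite{BLS}, $U_1\sim U_2$ means that $U_1/U_2$ stays between two positive constants at late times.

\subsection{Species Scale}

We define
\begin{align}
\psi=-\ln\frac{\Lambda_s}{\Lambda_{s,i}}\,,\qquad \alpha_0=\sqrt{(d-1)(d-2)}\,|\nabla\psi|\,.
\end{align}
According to the Emergent String Conjecture \cite{LLW}, $\Lambda_s$ is asymptotically either a string scale or the Planck scale of a $(d+n)$-dimensional theory. The corresponding slopes are \cite{HVWW2}
\begin{align}\label{slopes}
\alpha_0^2=d-1\quad\text{(string)}\,,\qquad \alpha_0^2=\frac{n(d-1)}{d+n-2}\quad\text{(decompactification)}\,.
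\end{align}
Within one duality frame, $\psi$ is a linear function of the canonical dilaton and radions \cite{Taxonomy,ELR}. Unless stated otherwise, we assume that the trajectory stays in a region where
\begin{align}\label{linear}
\nabla_I\nabla_J\psi=0\,.
\end{align}
This makes $\alpha_0$ constant. It allows any number of further moduli with an arbitrary curved metric, provided that this metric is independent of $\psi$. It excludes moving axions whose decay constants depend on $\psi$, which we treat in Section \ref{axions}.

\subsection{Scalar Potential}

Two quantities characterize a positive potential. The first is the local slope
\begin{align}
\gamma(\phi)=\frac{d-2}{2}\,\frac{\nabla V}{V}\cdot\frac{\nabla\Lambda_s}{\Lambda_s}\,.
\end{align}
In \cite{BLS}, the inequality $\gamma\geq1$ was obtained from $V\lesssim m^2$ and the relation $\frac{\nabla m}{m}\cdot\frac{\nabla\Lambda_s}{\Lambda_s}=\frac1{d-2}$ of \cite{CRV}, where $m$ is the mass scale of the lightest tower.

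The second quantity compares the sizes of $V$ and $\Lambda_s$ along the trajectory. We say that the potential has weight $k>0$ if
\begin{align}\label{weight}
e^{-k\psi-\omega(N)}\leq\frac{V}{\rho_{c,i}}\leq e^{-k\psi+\omega(N)}
\end{align}
for some non-decreasing function $\omega(N)=o(N)$. Here $N=\ln(a/a_i)$, and $\rho_c=\frac12(d-1)(d-2)H^2$ is the critical density. Since $|\psi|\leq\alpha_0N$ by \eqref{speed} below, this holds whenever $\ln V/\ln\Lambda_s\to k$. The exponential behavior assumed in \cite{BLS} corresponds to bounded $\omega$.

\subsection{Perturbations}

At leading order in the short-wavelength expansion, an isotropic distribution of sub-horizon gravitons or light scalar waves acts on the background as a fluid with
\begin{align}
p_r=\frac{\rho_r}{d-1}\,,\qquad\rho_r\propto a^{-d}\,,
\end{align}
whether or not it dominates the energy density \cite{Isaacson,Eroncel,Mosny}. We adopt this description, and we neglect any transfer of energy from the waves to the background scalars or to the towers. Our general results are exact statements about the resulting equations. We do not claim nonlinear stability for the full inhomogeneous field equations, although in Section \ref{exact} we confirm the effect without averaging.

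\subsection{Equations of Motion}

We consider expanding solutions with spatial curvature $K\leq0$ that exist for all $N\geq0$. A prime denotes $\dd/\dd N$. The kinetic, potential, radiation and curvature fractions of $\rho_c$ are non-negative and satisfy
\begin{align}\label{fried}
\Omega_T+\Omega_V+\Omega_r+\Omega_K=1\,,\qquad -\frac{H'}{H}=(d-1)\Omega_T+\frac d2\Omega_r+\Omega_K\,,
\end{align}
where $\Omega_K=-K/(aH)^2$. Since $|\phi'|^2=(d-1)(d-2)\Omega_T$, we have the speed limit
\begin{align}\label{speed}
\psi'^2\leq\alpha_0^2\,\Omega_T\leq\alpha_0^2\,.
\end{align}
Let $P=e^{(d-1)N}H/H_i$. Equation \eqref{fried} and the scalar field equation contracted with $\nabla\psi$ give
\begin{align}
\frac{P'}{P}&=(d-1)\Omega_V+\frac{d-2}{2}\Omega_r+(d-2)\Omega_K\,,\label{E1}\\
\frac{(P\psi')'}{P}&=(d-1)\gamma\,\Omega_V+\phi'^I\phi'^J\nabla_I\nabla_J\psi\,.\label{E2}
\end{align}
The dilution laws of radiation and curvature take the form
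\begin{align}\label{dilute}
P^2\,\Omega_r=\Omega_{r,i}\,e^{(d-2)N}\,,\qquad P^2\,\Omega_K=\Omega_{K,i}\,e^{2(d-2)N}\,.
\end{align}
In these variables, the blueshift is $\B=e^{\psi-N}$.

\section{A Mechanism for Avoiding the Breakdown of EFT}\label{sec:3}

\subsection{The Mechanism}

The idea can be stated heuristically in a few lines. Once perturbations are present, the total energy density cannot fall below $\rho_r\propto a^{-d}$. If $V$ drops far below this floor, Hubble friction stops the scalar fields until the floor has come down. We thus expect that $V$ cannot fall faster than $a^{-d}$. If $V\sim\Lambda_s^k$, the species scale then cannot fall faster than $a^{-d/k}$, which for $k\geq d$ is too slow to overtake a redshifting mode. We will derive this in Section \ref{sec:4}.

\subsection{An Exact Solution}\label{exact}

Let us first check that the effect is not an artifact of averaging. Take $V=0$ and a single canonical field $\phi$ along $\nabla\psi$. The flat solution that runs to weak coupling is kination, with $\B=(a/a_i)^{\alpha_0-1}$. A standing wave on this background belongs to a classical family of exact solutions \cite{Gowdy,TT}. For the metric
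\begin{align}
\dd s^2=e^{2F(\tau,x)}(-\dd\tau^2+\dd x^2)+\tau^{\frac{2}{d-2}}\,\dd\vec x_\perp^{\,2}\,,
\end{align}
the equations $\Box\phi=0$ and $R_{\mu\nu}=\partial_\mu\phi\,\partial_\nu\phi$ reduce to
\begin{align}
\phi_{\tau\tau}+\frac{\phi_\tau}{\tau}-\phi_{xx}=0\,,\qquad
F_\tau\pm F_x=\frac\tau2(\phi_\tau\pm\phi_x)^2-\frac{d-3}{2(d-2)\tau}\,.
\end{align}
With the Bessel functions evaluated at $s=q\tau$, they are solved by
\begin{align}
\phi&=\sqrt{\frac{d-1}{d-2}}\,\ln\tau+\varepsilon J_0\cos qx\,,\nonumber\\
F&=F_0+\frac{\ln\tau}{d-2}+\sqrt{\frac{d-1}{d-2}}\,\varepsilon J_0\cos qx+\frac{\varepsilon^2}{4}\left[s^2(J_0^2+J_1^2)-2sJ_0J_1\cos^2qx\right].
\end{align}
This follows from $\partial_s[s^2(J_0^2+J_1^2)]=2sJ_0^2$ and $\partial_s[sJ_0J_1]=s(J_0^2-J_1^2)$. At $\varepsilon=0$ we recover kination in conformal time. At large $s$ the square bracket equals $2s/\pi+O(1)$, so the physical momentum of the wave in species units is
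\begin{align}\label{gowdy}
\frac{q\,e^{-F}}{\Lambda_s}\sim\tau^{\frac{\alpha_0-1}{d-2}}\exp\left(-\frac{\varepsilon^2q\tau}{2\pi}\right).
\end{align}
The power law is the growth found in \cite{BLS}. The exponential is invisible at linear order in $\varepsilon$, but it wins for every $\varepsilon\neq0$. By increasing $F_0$, we can make the ratio as small as we like for all $\tau\geq1/q$.

Higher-derivative terms behave in the same way. In an orthonormal frame, each derivative comes with a factor $e^{-F}$, and the coordinate derivatives of $F$ and $\phi$ grow at most polynomially. Any scalar with $j$ derivatives is thus bounded by $e^{-jF}$ times a polynomial in $\tau$, and it vanishes at late times in units of $\Lambda_s^j$. Meanwhile $\phi\to\infty$. If $\phi$ is the dilaton, the string coupling and every term of the $\alpha'$ expansion go to zero together.

A single wave makes the expansion anisotropic and says nothing about waves in other directions. We now return to an isotropic distribution and restore the potential.

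\section{EFT Breakdown for $K=0$ with Backreaction}\label{sec:4}

In this section, we derive \eqref{main}. We assume \eqref{linear}, $K=0$, $\Omega_{r,i}>0$, and a positive potential of weight $k$ with $\gamma\geq\gamma_->0$ along the trajectory. We first derive two estimates and then divide the analysis into cases. The letter $C$ denotes constants that are independent of $N$.

\subsection{Two Estimates}

\subsubsection{The potential lowers the species scale}

For later use, we allow $K\leq0$ and $\Omega_{r,i}\geq0$ in this estimate. Define
\begin{align}
y=e^{dN}\frac{H^2}{H_i^2}=P^2e^{-(d-2)N}\,,
\end{align}
so that $y(0)=1$ and $\Omega_r=\Omega_{r,i}/y$. Fix $0<\eta<\frac12$, and consider an interval $[N_0,N]$ on which $y\geq y(N_0)=1/\eta$ and $\Omega_K\leq\eta$. On this interval $\Omega_r\leq\eta$, and $P(N_0)/P(N)\leq e^{-\frac{d-2}2(N-N_0)}$. For $u\in[N_0,N]$, the dilution laws \eqref{dilute} give
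\begin{align}\label{kernel}
\frac{P(u)\Omega_r(u)}{P(N)}&=\sqrt{\Omega_r(u)\Omega_r(N)}\,e^{-\frac{d-2}2(N-u)}\leq\eta\,e^{-\frac{d-2}2(N-u)}\,,\nonumber\\
\frac{P(u)\Omega_K(u)}{P(N)}&=\sqrt{\Omega_K(u)\Omega_K(N)}\,e^{-(d-2)(N-u)}\leq\eta\,e^{-(d-2)(N-u)}\,.
\end{align}
From \eqref{E1} and \eqref{E2}, we have
\begin{align}
\left[P(\psi'-\gamma_-)\right]'\geq-\gamma_-P\left[\frac{d-2}2\Omega_r+(d-2)\Omega_K\right].
\end{align}
We integrate this, divide by $P(N)$, and use \eqref{speed} and \eqref{kernel} to obtain
\begin{align}
\psi'(N)\geq\gamma_-(1-2\eta)-(\alpha_0+\gamma_-)e^{-\frac{d-2}2(N-N_0)}\,.
\end{align}
The same holds at every point of the interval, so a second integration gives
\begin{align}\label{drive}
\psi(N)-\psi(N_0)\geq\gamma_-(1-2\eta)(N-N_0)-C_0\,,\qquad C_0=\frac{2(\alpha_0+\gamma_-)}{d-2}\,.
\end{align}

Now take any $N$ such that $\Omega_K\leq\eta$ on $[0,N]$, and let $N_0$ be the last time in $[0,N]$ at which $y\leq1/\eta$. At that time $V\leq\rho_c\leq\rho_{c,i}e^{-dN_0}/\eta$. The lower bound in \eqref{weight} then gives $k\psi(N_0)\geq dN_0-\omega(N)+\ln\eta$. If $N_0<N$, we apply \eqref{drive} to the remaining interval. In either case,
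\begin{align}\label{lower}
\psi(N)\geq\min\left\{\gamma_-(1-2\eta),\frac dk\right\}N-\frac{\omega(N)-\ln\eta}{k}-C_0\,.
\end{align}

\subsubsection{Radiation slows the species scale}

We return to $K=0$ and $\Omega_{r,i}>0$. The ratio $w=(\Omega_T+\Omega_V)/\Omega_r=\Omega_r^{-1}-1$ obeys
\begin{align}\label{weq}
w'=2(d-1)\frac{V}{\rho_r}-(d-2)w\,.
\end{align}
Define
\begin{align}
\zeta=\min\left\{\frac{V_i}{\rho_{r,i}}\,,\ \frac{d-2}{2(d-1)}\left(\frac{d}{k\alpha_0}\right)^2\right\},
\end{align}
and let $N_*$ be the last time in $[0,N]$ at which $V\geq\zeta\rho_r$. The upper bound in \eqref{weight} gives
\begin{align}\label{touch}
k\psi(N_*)\leq dN_*+\omega(N_*)-\ln(\zeta\,\Omega_{r,i})\,.
\end{align}
For $u\in[N_*,N]$, equation \eqref{weq} gives $w(u)\leq w(N_*)e^{-(d-2)(u-N_*)}+(d/k\alpha_0)^2$. Since $\Omega_T\leq\min\{1,w\}$, the speed limit implies
\begin{align}
\psi'(u)\leq\frac dk+\alpha_0\min\left\{1,\sqrt{w(N_*)}\,e^{-\frac{d-2}2(u-N_*)}\right\}.
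\end{align}
The integral of the last term is at most $\frac{\alpha_0}{d-2}[2+\ln(1+w(N_*))]$. Combining this with \eqref{touch}, we find
\begin{align}\label{upper}
\psi(N)\leq\frac dkN+\frac{\omega(N)}{k}+\frac{\alpha_0}{d-2}\ln\frac1{\Omega_r(N_*)}+C\,.
\end{align}

\subsection{Case I: $k\gamma\leq d$}

Suppose that $\gamma\leq\gamma_+$ along the trajectory, for a positive constant $\gamma_+$. Equations \eqref{E1} and \eqref{E2} give $[P(\psi'-\gamma_+)]'\leq0$, and hence $\psi'\leq\gamma_++\alpha_0/P$. Since $\Omega_r\leq1$, the dilution law \eqref{dilute} shows that $P$ grows at least exponentially. Therefore,
\begin{align}\label{gplus}
\psi\leq\gamma_+N+C\,.
\end{align}
Taking $N\to\infty$ and then $\eta\to0$ in \eqref{lower}, we obtain
\begin{align}\label{sandwich}
\min\left\{\gamma_-,\frac dk\right\}\leq\liminf_{N\to\infty}\frac\psi N\leq\limsup_{N\to\infty}\frac\psi N\leq\gamma_+\,.
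\end{align}
If $\gamma\to\gamma_\infty$, we can bring both $\gamma_\pm$ arbitrarily close to $\gamma_\infty$ by choosing a later initial time. For $k\gamma_\infty\leq d$, we conclude that $\psi/N\to\gamma_\infty$. In this case, backreaction leaves the exponent of \cite{BLS} unchanged.

\subsection{Case II: $k\gamma>d$}

Suppose that $k\gamma_->d$. We do not need $\gamma$ to converge. To use \eqref{upper}, we must show that the radiation fraction never becomes too small. Choose $\eta$ such that
\begin{align}
\mu\equiv k\gamma_-(1-2\eta)-d>0\,.
\end{align}
Let $v=y\,\Omega_V=e^{dN}V/\rho_{c,i}$. From \eqref{fried}, we have
\begin{align}\label{yeq}
y'=y\left[d\,\Omega_V-(d-2)\Omega_T\right]\leq d\,v\,.
\end{align}
If $y(N)>1/\eta$, let $N_0$ be the last earlier time at which $y=1/\eta$. Then $v(N_0)\leq1/\eta$. For $u\in[N_0,N]$, equations \eqref{weight} and \eqref{drive} give
\begin{align}
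v(u)\leq v(N_0)\,e^{2\omega(N)}e^{d(u-N_0)-k[\psi(u)-\psi(N_0)]}\leq\frac1\eta\,e^{2\omega(N)+kC_0}\,e^{-\mu(u-N_0)}\,.
\end{align}
Integrating \eqref{yeq}, we obtain
\begin{align}
y(N)\leq\frac1\eta\left(1+\frac d\mu\,e^{2\omega(N)+kC_0}\right).
\end{align}
This is also true if $y(N)\leq1/\eta$. Thus $-\ln\Omega_r\leq2\omega+C$ at all times. We substitute this in \eqref{upper} and compare with \eqref{lower} to find
\begin{align}\label{track}
\left|\psi(N)-\frac dkN\right|\leq C\left[1+\omega(N)\right].
\end{align}
Therefore $\psi/N\to d/k$, which completes the derivation of \eqref{main}. If $V\sim\Lambda_s^k$, then $\omega$ is bounded, and we have the stronger statement $\Lambda_s\sim a^{-d/k}$. In particular, there is no logarithmic drift in the marginal case $k=d$.

\subsection{Case III: $\nabla_I\nabla_J\psi\neq0$}\label{axions}

The derivation of \eqref{touch} and \eqref{upper} did not use \eqref{E2}. It holds on any field space, as long as $\alpha_0$ is read as an upper bound on $\sqrt{(d-1)(d-2)}\,|\nabla\psi|$. If $V\geq\zeta\rho_r$ at arbitrarily late times, we apply \eqref{touch} at those times. Otherwise, $N_*$ is eventually constant and we apply \eqref{upper}. In both situations,
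\begin{align}
\liminf_{N\to\infty}\frac\psi N\leq\frac dk\,.
\end{align}
Hence $\alpha\leq d/k$ whenever the exponent $\alpha$ exists, even with moving axions or repeated changes of duality frame.

The opposite inequality does require \eqref{linear}. Consider the four-dimensional axio-dilaton, with metric $2\,\dd\psi^2+e^{-4\psi}\dd\theta^2$ and potential $V\propto e^{-4\psi}$. Here $\gamma=2$, and the last term of \eqref{E2} equals $-6\Omega_\theta$, where $\Omega_\theta$ is the kinetic fraction of the axion. Without radiation, there is a scaling solution of the type found in \cite{ST}:
\begin{align}
\psi'=\frac34\,,\qquad\Omega_V=\frac12\,,\qquad\Omega_\theta=\frac5{16}\,,\qquad\Omega_T=\frac{\psi'^2}{3}+\Omega_\theta=\frac12\,.
\end{align}
Both sides of \eqref{E2} equal $9/8$. Moreover, $H^2$, $V$ and the axion energy density $\rho_\theta\propto e^{4\psi}a^{-6}$ all scale as $a^{-3}$. This flat solution reaches zero string coupling with $\alpha=3/4$, so an axion charge can protect the EFT on its own.

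\subsection{Summary of Results}

Let us collect the consequences for solutions that satisfy \eqref{linear}. If $\gamma\leq1$, the blueshift is bounded by \eqref{gplus}. If $\gamma\geq\gamma_->1$, there are three possibilities:
\begin{itemize}
\item For $k<d$, the blueshift grows at least as a power of $a$, by \eqref{lower}. The breakdown of EFT survives backreaction.
\item For $V\sim\Lambda_s^d$, the blueshift stays between two positive constants, by \eqref{track}.
\item For $k>d$, the blueshift goes to zero as $a^{d/k-1+o(1)}$, by \eqref{track}.
\end{itemize}

For a single exponential potential on a flat field space, the criterion becomes local. The fields $\phi_\perp$ orthogonal to $\nabla V$ have constant $P\phi_\perp'$, so they converge. For $\gamma>0$, it follows that \eqref{weight} holds with bounded $\omega$ and $k=|\nabla\ln V|^2/(\nabla\ln V\cdot\nabla\ln\Lambda_s)$. Thus, for all initial data with $\rho_r>0$, the blueshift is unbounded if and only if
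\begin{align}\label{local}
\frac{\nabla V}{V}\cdot\frac{\nabla\Lambda_s}{\Lambda_s}>\max\left\{\frac2{d-2}\,,\ \frac1d\left|\frac{\nabla V}{V}\right|^2\right\}.
\end{align}

Now consider a string limit with the other moduli fixed. The $d$-dimensional string coupling satisfies $g^2\propto\Lambda_s^{d-2}$, and a worldsheet of Euler number $\chi$ contributes $V\propto g^{-\chi}\Lambda_s^d$. If this is the leading term and it is positive, then $k=d-\chi(d-2)/2$ and $\gamma_\infty=k/2$. For $d\leq10$, we find the following exponents.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c|c}
Leading term & $k$ & $\alpha$ for $\rho_r=0$ & $\alpha$ for $\rho_r>0$\\\hline
Sphere & $2$ & $1$ & $1$\\
Disk or crosscap & $\frac{d+2}2$ & $\frac{d+2}4$ & $\frac{2d}{d+2}>1$\\
One loop or RR flux & $d$ & $\sqrt{d-1}$ & $1$\\
Higher order & $>d$ & $\sqrt{d-1}$ & $\frac dk<1$
\end{tabular}
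\end{center}
Only the second row retains $\alpha>1$. For example, the ten-dimensional $USp(32)$ string \cite{Sugimoto} has $\alpha=5/3$, and its flat cosmologies do break down. The $O(16)\times O(16)$ heterotic string \cite{AGMV,DH} has $\alpha=3$ when $\rho_r=0$, but its blueshift is bounded for every $\rho_r>0$.

In a decompactification limit with a single radion, we have $m_{\rm KK}\propto\Lambda_s^{(d+n-2)/n}$. A potential $V\propto m_{\rm KK}^\ell$ has $\gamma=\ell/2$ and $k=\ell(d+n-2)/n$, so \eqref{local} becomes
\begin{align}
2<\ell<\frac{nd}{d+n-2}\,.
\end{align}
This window is empty for $n\leq2$, and it never contains the Casimir value $\ell=d$. For $d=4$ and $n=6$, a potential that falls as the inverse cube of the internal volume has $k=6$. Backreaction then lowers $\alpha$ from $3/2$ to $2/3$.

\section{Bounds on the Blueshift at Finite Times}\label{sec:5}

Weak perturbations need time to catch up with the background, and $\B$ can grow in the meantime. In this section, we bound this growth. We assume \eqref{linear} and $K\leq0$, and we replace \eqref{weight} with the local condition
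\begin{align}\label{steep}
\nabla\psi\cdot\nabla\left(\frac{V}{\Lambda_s^d}\right)\leq0\,.
\end{align}
In a string limit, this holds for $V=0$ and for any sum of non-negative terms of one-loop or higher order, with arbitrary dependence on the other moduli.

Let $\Omega=\Omega_r+\Omega_K$, with initial value $\Omega_i>0$. We will show that, at all times,
\begin{align}\label{alltime}
\B\leq C\,\Omega_i^{-\sigma}\,,\qquad\sigma=\max\left\{\frac1d\,,\ \frac{\alpha_0-1}{d-2}\right\}.
\end{align}
Throughout this section, $C$ depends only on $d$ and $\alpha_0$, and not on the potential or the initial data. In the borderline case where the two entries in \eqref{alltime} coincide, we obtain the bound for every larger exponent, with $C$ depending on that exponent. For $n=1$, the speed limit gives $\B\leq1$ directly. We therefore consider the remaining values in \eqref{slopes}, all of which have $\alpha_0>1$.

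\subsection{Monotonic Functions}

Define
\begin{align}
z=\frac{\psi'}{\alpha_0}\,,\qquad\xi=\frac{d\,\alpha_0}{2(d-1)}\,,\qquad Y_\beta=1-\beta z\quad(0<\beta<1)\,.
\end{align}
The speed limit gives $\Omega_V+\Omega\leq1-z^2$ and $1-\beta\leq Y_\beta\leq1+\beta$. The condition \eqref{steep} says that $\gamma\,\Omega_V\geq\alpha_0\xi\,\Omega_V$. Therefore, \eqref{E1} and \eqref{E2} imply
\begin{align}\label{master}
\frac{(PY_\beta)'}{P}\leq(d-1)(1-\beta\xi)\Omega_V+\frac{d-2}2\Omega_r+(d-2)\Omega_K\,.
\end{align}
We will also use the identity
\begin{align}\label{square}
Y_\beta^2-(1-\beta^2)(1-z^2)=(z-\beta)^2\geq0\,.
\end{align}

For $\beta=1/\alpha_0$, the coefficients of $\Omega_V$ and $\Omega_r$ in \eqref{master} are equal. Writing $Y=Y_{1/\alpha_0}$, we find
\begin{align}
\left(\ln P^2Y^2\right)'\leq(d-2)\frac{1-z^2+\Omega_K}{Y}\,.
\end{align}
With $\kappa=(d-2)/(\alpha_0^2-1)$, the identity \eqref{square} gives
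\begin{align}
(d-2)\frac{1-z^2}{Y}\leq\kappa\alpha_0^2Y=d-2-\kappa(\ln\B)'\,.
\end{align}
Combining these with \eqref{dilute}, and using $\Omega_K\leq1-z^2$ for the second inequality, we obtain
\begin{align}\label{mono}
\left(\ln\frac{Y^2\B^\kappa}{\Omega_r}\right)'\leq(d-2)\frac{\Omega_K}{Y}\,,\qquad
\left(\ln\frac{Y^2\B^{2\kappa}}{\Omega_K}\right)'\leq0\,,
\end{align}
whenever the respective denominator is nonzero. In a flat universe, the first function is non-increasing. Since $\Omega_r\leq1-z^2\leq Y^2/(1-\alpha_0^{-2})$, this already gives the explicit bound
\begin{align}
\B^\kappa\leq\frac{\alpha_0+1}{\alpha_0-1}\,\frac1{\Omega_{r,i}}\qquad(K=0)\,.
\end{align}

In an open universe, let $N_{\rm eq}\geq0$ be the first time at which $\Omega_K\geq\Omega_r$. If $N_{\rm eq}=0$, the second inequality in \eqref{mono} gives $\B^{2\kappa}\leq C/\Omega_i$. Otherwise, $\Omega_{r,i}\geq\Omega_i/2$, and before $N_{\rm eq}$ we have $\Omega_K\leq\Omega_K/\Omega_r=e^{-(d-2)(N_{\rm eq}-N)}$. The first inequality then gives $\B^\kappa/\Omega_r\leq C/\Omega_i$ up to $N_{\rm eq}$. Afterwards, the second gives $\B^{2\kappa}\leq C(\B^{2\kappa}/\Omega_r)|_{N_{\rm eq}}\leq C/\Omega_i^2$. In all cases,
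\begin{align}\label{rough}
\B\leq C\,\Omega_i^{-1/\kappa}\,.
\end{align}
For $n=2$ we have $\kappa=d$, and \eqref{alltime} follows. For the other limits, we will use \eqref{rough} only after $\Omega$ has grown to order one.

\subsection{The Catch-Up Time}

Consider a string limit or $n\geq3$, and suppose that $\xi\neq1$. Let $\bar\xi=\min\{\xi,1\}$. By \eqref{slopes},
\begin{align}
\delta\equiv(d-1)\bar\xi^2-\frac d2>0\,.
\end{align}
If $\xi>1$, we choose $\beta=1/\xi$, which removes $\Omega_V$ from \eqref{master}. If $\xi<1$, we choose $\beta=2\xi/(1+\xi^2)$. Then $1-\beta\xi=(1-\xi^2)/(1+\xi^2)$ and $\Omega_V\leq1-z^2=(1+\xi^2)Y_\beta-(z-\xi)^2$. With either choice,
\begin{align}
\frac{(PY_\beta)'}{P}\leq(d-1)(1-\bar\xi^2)Y_\beta+(d-2)\Omega\,.
\end{align}
The density $\Omega\rho_c$ dilutes no faster than $a^{-d}$. Therefore, $W=Y_\beta/\sqrt\Omega$ satisfies
\begin{align}\label{Weq}
W'\leq-\delta W+(d-2)\,.
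\end{align}
Let $W_*=2(d-2)/\delta$, and let $N_1\geq0$ be the first time at which $W\leq W_*$. Equation \eqref{Weq} gives $W\leq W_ie^{-\delta N}+W_*/2$, so $N_1$ is finite. Before $N_1$, it also gives $W'\leq-\delta W/2$, so that $W\geq W_*e^{\delta(N_1-N)/2}$. Since $Y_\beta$ lies between two positive constants, we conclude that
\begin{align}\label{catch}
e^{2\delta N_1}\leq\frac C{\Omega_i}\,,\qquad\int_0^{N_1}\Omega\,\dd N\leq C\,,\qquad\Omega(N_1)\geq\frac1C\,.
\end{align}
Applying \eqref{rough} with $N_1$ as the initial time, we see that $\B\leq C\,\B(N_1)$ for all $N\geq N_1$. It remains to bound $\B$ on $[0,N_1]$.

\subsection{Case I: $\xi\geq1$}

This is the case in which $\sigma=(\alpha_0-1)/(d-2)$. Every string limit has $\xi>1$, because $d^2>4(d-1)$. For $N\leq N_1$, the speed limit and \eqref{catch} give
\begin{align}
\B\leq e^{(\alpha_0-1)N_1}\leq C\,\Omega_i^{-\frac{\alpha_0-1}{2\delta}}\,.
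\end{align}
For $\xi>1$ we have $2\delta=d-2$, which gives \eqref{alltime}. Setting $\alpha_0=\sqrt{d-1}$ gives \eqref{main2}. For $\xi=1$, the inequality \eqref{master} remains true if we replace $\xi$ by any slightly smaller number, and $2\delta$ is then arbitrarily close to $d-2$.

To see that the exponent is optimal, take $V=0$, $K=0$ and motion along $\nabla\psi$. By \eqref{weq}, $w=w_ie^{-(d-2)N}$, and $\psi'=\alpha_0\sqrt{1-\Omega_r}\geq\alpha_0(1-1/w)$. When $w$ reaches one, we have
\begin{align}
\B\geq e^{-\frac{\alpha_0}{d-2}}\left(\Omega_i^{-1}-1\right)^{\frac{\alpha_0-1}{d-2}}\,.
\end{align}
The exact solution of Section \ref{exact} shows the same scaling. The right-hand side of \eqref{gowdy} peaks at $q\tau\propto\varepsilon^{-2}$, with a height proportional to $(\varepsilon^2)^{-(\alpha_0-1)/(d-2)}$.

\subsection{Case II: $\xi<1$}

Here $\sigma=1/d$. We use \eqref{master} once more, now with $\beta=\xi$. By \eqref{square}, the potential term is at most $(d-1)Y_\xi^2$. Therefore,
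\begin{align}
\left(\ln HY_\xi\right)'\leq(d-1)(Y_\xi-1)+C\,\Omega=-\frac d2\psi'+C\,\Omega\,.
\end{align}
The integral bound in \eqref{catch} gives $H^2e^{d\psi}\leq CH_i^2$ for $N\leq N_1$. Since $H^2\geq\Omega H^2\geq\Omega_iH_i^2e^{-dN}$, we obtain $\B^d\leq C/\Omega_i$. This completes the derivation of \eqref{alltime}.

The exponent is again optimal for $n\geq3$. Take $K=0$ and $V\propto\Lambda_s^d$, with the field starting at rest. Then $\gamma=\alpha_0\xi>1$ and $\rho_r/V=\B^d\,\Omega_i/(1-\Omega_i)$. Suppose that $\rho_r/V\leq r$ at all times, for some $r<1-1/\gamma$. Equations \eqref{E1} and \eqref{E2} would give
\begin{align}
\left[P(\psi'-\gamma)\right]'=-\frac{d-2}{2}\gamma P\,\Omega_r\geq-\gamma rP'\,.
\end{align}
Since $P\to\infty$, this implies $\liminf\psi'\geq\gamma(1-r)>1$. Then $\B$ and $\rho_r/V$ diverge, which is a contradiction. Hence $\sup\B^d\geq(1-1/\gamma)(\Omega_i^{-1}-1)$.

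\subsection{How Much Radiation Is Needed?}

According to \eqref{alltime}, the condition \eqref{ME} holds at all times if
\begin{align}\label{enough}
\Omega_{r,i}\gg\left(\frac{H_i}{\Lambda_{s,i}}\right)^{1/\sigma}.
\end{align}
The optimality examples show that much weaker perturbations can cross the cutoff before they backreact. For potentials that obey \eqref{steep}, this finite-time effect is what remains of the breakdown of \cite{BLS}.

As an order-of-magnitude estimate, particle production at the end of a quasi-de Sitter phase yields $\rho_r\approx H_i^d$ \cite{Ford,ConlonRevello}, or $\Omega_{r,i}\approx H_i^{d-2}$. For $\sigma=1/d$, the requirement \eqref{enough} then reduces to $H_i^2\ll\Lambda_{s,i}^d$. In a four-dimensional string limit, it becomes $H_i\ll\Lambda_{s,i}^{2+\sqrt3}$. In string limits with $d\geq5$, this source is not sufficient to guarantee \eqref{enough}.

\section{Bounds on Accelerated Expansion}\label{sec:6}

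We now consider the scenario of \cite{BLS} in which an open universe leaves a quasi-de Sitter phase at $t_i$ and rolls to infinite distance. Define
\begin{align}
\mathcal N=\frac12\ln\frac1{\Omega_{K,i}}\,,\qquad L=\ln\frac{\Lambda_{s,i}}{H_i}>0\,.
\end{align}
Since $\Omega_K\leq1$ at the start of the accelerated phase, $\mathcal N$ bounds the number of e-folds by which $aH$ grows during it. The two agree up to an additive constant if the phase starts with $\Omega_K$ of order one. We ask what the requirement $\B\leq e^L$ implies for $\mathcal N$.

\subsection{When Is There a Bound?}

If \eqref{linear}, \eqref{steep} and \eqref{enough} hold, there is no bound at all. Indeed, $\Omega_i\geq\Omega_{r,i}$, and the constant in \eqref{alltime} does not depend on the curvature.

Suppose instead that \eqref{linear} holds, that $\gamma\geq\gamma_->1$, and that the lower bound in \eqref{weight} holds with constant $\omega$ and $2\leq k<d$. Choose any $\bar\alpha$ with $1<\bar\alpha<\min\{\gamma_-,d/k\}$, and fix $\eta$ by $\gamma_-(1-2\eta)=\bar\alpha$. We may assume that $\Omega_{K,i}<\eta$, since otherwise $\mathcal N$ is bounded by a constant. As long as $\Omega_K\leq\eta$, equation \eqref{lower} gives
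\begin{align}
(\bar\alpha-1)N-C\leq\ln\B\leq L\,.
\end{align}
The curvature fraction must therefore reach $\eta$ at a time $N_K\leq(L+C)/(\bar\alpha-1)$. At that time, $\rho_c\geq V$ and $\psi\leq N_K+L$ imply
\begin{align}
\eta=e^{-2\mathcal N-2N_K}\frac{\rho_{c,i}}{\rho_c}\leq e^{-2\mathcal N+(k-2)N_K+kL+\omega}\,.
\end{align}
We conclude that
\begin{align}\label{efolds}
\mathcal N\leq\frac{k\bar\alpha-2}{2(\bar\alpha-1)}\ln\frac{\Lambda_{s,i}}{H_i}+C\,,
\end{align}
where $C$ depends only on $d$, $\alpha_0$, $\gamma_-$, $k$, $\omega$ and $\bar\alpha$.

On a scaling solution $a\propto t^p$, we have $1/p=k\alpha/2$. The coefficient in \eqref{efolds} then takes the form $\frac{1-p}{p(\alpha-1)}$ that was obtained in \cite{BLS} from a three-stage model. Our derivation needs no division into stages and holds for any amount of radiation. For $k\gamma_-\geq d$, the coefficient can be taken arbitrarily close to
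\begin{align}
\frac{k(d-2)}{2(d-k)}\,,
\end{align}
which diverges as $k$ approaches the threshold $d$.

\subsection{Can the EFT Condition Reproduce the TCC?}

Finally, we drop \eqref{linear} and all assumptions about the potential other than $V\geq0$. We keep only the bound $|\nabla\Lambda_s/\Lambda_s|\leq1/\sqrt{d-2}$ \cite{HVWW2}. Equations \eqref{fried} and \eqref{speed} then give $-H'/H\geq\psi'^2$, and so
\begin{align}
(\ln\Omega_K)'=-2\frac{H'}{H}-2\geq2(\psi'^2-1)\geq4(\psi'-1)=4(\ln\B)'\,.
\end{align}
Since $\Omega_K\leq1$, we obtain, at all times,
\begin{align}
\B\leq\Omega_{K,i}^{-1/4}=e^{\mathcal N/2}\,.
\end{align}
This makes precise how much negative curvature is enough. The requirement $\B\leq e^L$ is automatically met whenever
\begin{align}\label{two}
\mathcal N\leq2\ln\frac{\Lambda_{s,i}}{H_i}\,.
\end{align}
The factor of two cannot be increased under these assumptions. For the string slope with $V\propto\Lambda_s^k$ and $2<k<\sqrt{2d}$, we can take $\bar\alpha\to k/2$ in \eqref{efolds}. The coefficient then tends to $(k+2)/2$, which approaches two as $k\to2$.

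The TCC bound has coefficient one. Thus it guarantees \eqref{ME} for a phase that starts with $\Omega_K$ of order one, but it cannot be recovered from \eqref{ME} by any choice of asymptotic potential.

\section{Conclusions}

We have shown that the perturbations which threaten to cross the species scale also control how fast it falls. With their backreaction included, the exponent in $\Lambda_s=a^{-\alpha+o(1)}$ is $\alpha=\min\{\gamma_\infty,d/k\}$. The mechanism of \cite{BLS} is robust for $\gamma_\infty>1$ and $k<d$, and we have derived it there for general potentials, together with the associated bound on accelerated expansion.

\textit{For steeper potentials, flat FRW solutions can reach infinite distance, and in particular zero string coupling, without their perturbations ever reaching the cutoff.} Under the conditions of Section \ref{sec:5}, it is enough that the perturbations initially carry an energy fraction well above $(H_i/\Lambda_{s,i})^{1/\sigma}$. Neither spatial curvature nor a limit on the preceding acceleration is then required.

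The threshold has a simple interpretation. Homogeneous solutions only require $H\lesssim\Lambda_s$, which allows energy densities up to $\Lambda_s^2$ in Planck units. But when radiation tracks the potential, $\B^d$ scales as $V/\Lambda_s^d$. An energy density far above $\Lambda_s^d$ can be stored in a potential, but a fixed comoving number of quanta cannot keep up with it unless their momenta grow in species units.

We have treated the perturbations as free radiation and left the towers unpopulated. It would be interesting to know whether the production of tower states, whose backreaction is studied in \cite{Stasis}, can slow the species scale in the remaining window $k<d$.

\end{document}
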